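\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\OMIN}{OMIN}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The sharp cb norm bound for $k$-positive maps]
{A Short Proof of the Sharp Bound on Completely Bounded Norms of
$k$-positive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_k(\M_n)$ be the largest completely bounded norm of a unital
$k$-positive map from an operator system into the $n\times n$ matrices.
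Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman proved that
$r_k(\M_n)=\frac{2n-k}{k}$ for $1\leq k\leq n$.

We prove this directly from the definitions. The upper bound comes from
averaging one compression over the diagonal unitaries, and the lower bound
from the fact that the norm of a positive matrix is at most its trace.
\end{abstract}

\maketitle

\section{Introduction}

Between positivity and complete positivity lies the scale of $k$-positive
maps, which is studied in operator algebras and used in quantum information
theory to quantify entanglement. For a unital map, the completely bounded norm
measures how badly complete positivity fails.

By an \emph{operator system} we mean a closed space $\cl T$ of bounded
operators on a complex Hilbert space which contains $I$ and is stable under
adjoints. Matrices over $\cl T$ are again operators, so each
$\M_m(\cl T)=\M_m\otimes\cl T$ is normed and ordered. For a linear map $\phi$
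between operator systems, write $\phi_m=\id_m\otimes\phi$ and
$\|\phi\|_{cb}=\sup_m\|\phi_m\|$. We call $\phi$ \emph{$k$-positive} when
$\phi_k$ is positive, and \emph{completely positive} (CP) when every $\phi_m$
is.

Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman \cite{ADMPR} introduced
the parameter
\[
 r_k(\M_n)=\sup\{\|\phi\|_{cb} \ : \ \phi:\cl T\to\M_n
 \text{ unital and $k$-positive}\},
\]
in which the operator system $\cl T$ is allowed to vary. Their main theorem
\cite[Theorem~3.2]{ADMPR} states that
\[
 r_k(\M_n)=\frac{2n-k}{k},
\]
and that this number is also the decomposition norm of the canonical map from
$\OMIN_k(\M_n)$ to $\M_n$. We give an elementary proof of both statements in
Theorem~\ref{thm:main}.

The argument in \cite{ADMPR} passes to decomposition norms by Wittstock's
theorem, reduces to unitarily covariant decompositions, and identifies the CP
maps from $\OMIN_k(\M_n)$ to $\M_n$ with the $k$-partially entanglement
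breaking maps. It then quotes the classification of the covariant maps in that
class, which amounts to the computation by Terhal and Horodecki \cite{TH} of
the Schmidt numbers of isotropic states, and solves a linear program. The
upper bound on $r_k(\M_n)$ could also be deduced from the formula of Johnston,
Li, Plosker, Poon and Regula \cite{JLPPR} for the robustness of
$k$-entanglement of pure states. That formula extends work of Vidal and
Tarrach \cite{VT} and of Clarisse \cite{Cl}, and is proved by a separation
argument with several cases.

None of these results is needed here. We take a rank $k$ projection with
constant diagonal and conjugate it by a random diagonal unitary. After
rescaling, compression by this projection is on average the identity map plus
a sum of maps implemented by rank one matrices. This gives an explicit optimal
decomposition of every unital $k$-positive map, in the sense that it meets the
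bound $\frac{2n-k}{k}$. A single test matrix shows that the bound cannot be
lowered.

The ingredients have precedents. For $k=1$ our decomposition of the identity
map is known from the cutting of quantum circuits, where Brenner, Piveteau and
Sutter \cite{BPS} found the optimal cost $2n-1$. Harada, Wada and Yamamoto
\cite{HWY} obtain that decomposition from mutually unbiased bases, and Harrow
and Lowe \cite{HL} from random diagonal unitaries; see also \cite{Pe}, and
\cite{BBLMT} for a version assisted by entanglement. Our projection is the
familiar Gram matrix of a harmonic frame, and our test matrix is an affine
function of the standard Schmidt number witness \cite{TH,SBL}. What we add is
the observation that a constant diagonal is all that the average over phases
requires, so that it gives the sharp constant in every rank.

\section{Background}

Throughout, $1\leq k\leq n$. We write $(e_i)$ for the standard basis, $E_{ij}$
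for the matrix units, and $\Ad_A(X)=A^*XA$, where $A$ may be rectangular.

We use Xhabli's operator system $\OMIN_k(\M_n)$ \cite{Xh} in the concrete form
described in \cite[Section~2]{ADMPR}. Let $\Omega_k$ be the compact set of
unital CP maps $\omega:\M_n\to\M_k$, and put $\widehat X(\omega)=\omega(X)$.
Then
\[
 \OMIN_k(\M_n)=\{\widehat X \ : \ X\in\M_n\}\subseteq C(\Omega_k,\M_k).
\]
The $m\times m$ matrices over this system are the functions
$\widehat Y(\omega)=\omega_m(Y)$ with $Y\in\M_m\otimes\M_n$, and they carry the
pointwise order and the supremum norm. Since $\Omega_k$ contains $\Ad_V$ for
each isometry $V:\C^k\to\C^n$, the function $\widehat X$ determines $X$. So
there is a canonical unital map
\[
 \iota:\OMIN_k(\M_n)\to\M_n,\qquad \iota(\widehat X)=X.
\]

The next two facts are standard. We prove them to keep the paper
self-contained.

\begin{prop}\label{prop:basic}
\leavevmode
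\begin{enumerate}
\item If $\phi:\cl T\to\M_n$ is $k$-positive and $A\in\M_n$ has rank at most
$k$, then $\Ad_A\circ\phi$ is CP.
\item The map $\iota$ is $k$-positive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x\in\M_m(\cl T)$ be positive and $\xi\in\C^m\otimes\C^n$. If
$f_1,\dots,f_k$ span the range of $A$, we can write
$(I\otimes A)\xi=\sum_{l=1}^k b_l\otimes f_l=(B\otimes I)\eta$, where $B$ is
the $m\times k$ matrix with columns $b_l$ and
$\eta=\sum_{l=1}^k e_l\otimes f_l$. Hence
\[
 \langle(\Ad_A\circ\phi)_m(x)\xi,\xi\rangle
 =\langle\phi_k(B^*xB)\eta,\eta\rangle\geq0 .
\]

(2) Let $Y\in\M_k\otimes\M_n$ satisfy $\widehat Y\geq0$. Given a vector
$\xi=\sum_{l=1}^k e_l\otimes f_l$ of $\C^k\otimes\C^n$, choose an isometry
$V:\C^k\to\C^n$ whose range contains every $f_l$. Then $\xi=(I\otimes V)\eta$
for some $\eta$, and
$\langle Y\xi,\xi\rangle=\langle\widehat Y(\Ad_V)\eta,\eta\rangle\geq0$.
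\end{proof}

\section{The sharp bound for matrix algebras}

For a self-adjoint map $\phi$ between operator systems, the
\emph{decomposition norm} of Haagerup \cite{Ha} is
\[
 \|\phi\|_{dec}=\inf\{\|\phi^+(I)+\phi^-(I)\| \ : \
 \phi=\phi^+-\phi^-,\ \phi^\pm\text{ CP}\}.
\]
Recall why $\|\phi\|_{cb}\leq\|\phi\|_{dec}$. Given such a decomposition, every
$m\times m$ matrix $x$ with $-I\leq x\leq I$ satisfies
$\pm\phi_m(x)\leq I_m\otimes(\phi^+(I)+\phi^-(I))$. For an arbitrary
contraction $x$, apply this to
$\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$.

The upper bound rests on the following identity, in which $dz$ is the uniform
probability measure on the torus
$\T^n=\{z\in\C^n : |z_1|=\dots=|z_n|=1\}$.

\begin{lemma}\label{lem:average}
Let $A=(a_{ij})\in\M_n$ have all diagonal entries equal to $1$. For
$z\in\T^n$ put $A_z=D_zAD_z^*$, where
$D_z=\operatorname{diag}(z_1,\dots,z_n)$. Then $\int A_z\,dz=I$, and for every
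$X\in\M_n$,
\begin{equation}\label{eq:average}
 \int_{\T^n}A_z^*XA_z\,dz=X+\sum_{i\neq j}|a_{ij}|^2\,E_{ij}^*XE_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
We have $A_z=I+\sum_{i\neq j}z_i\overline{z_j}\,a_{ij}E_{ij}$. The functions
$1$ and $z_i\overline{z_j}$ $(i\neq j)$ are distinct characters of $\T^n$,
hence orthonormal. So $\int A_z\,dz=I$, and all cross terms in the expansion
of $A_z^*XA_z$ integrate to zero.
\end{proof}

We can now prove the theorem of \cite{ADMPR}.

\begin{thm}\label{thm:main}
For $1\leq k\leq n$,
\[
 r_k(\M_n)=\|\iota\|_{cb}=\|\iota\|_{dec}=\frac{2n-k}{k}.
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $P$ be the orthogonal projection onto the span of $k$
columns of the $n\times n$ unitary Fourier matrix. All entries of that matrix
have modulus $n^{-1/2}$, so all diagonal entries of $P$ equal $k/n$. Thus
Lemma~\ref{lem:average} applies to $A=\frac nkP$, and each $A_z$ is $\frac nk$
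times an orthogonal projection of rank $k$.

Let $\phi:\cl T\to\M_n$ be unital and $k$-positive. By \eqref{eq:average} we
have $\phi=\phi^+-\phi^-$, where
\[
 \phi^+=\int_{\T^n}\Ad_{A_z}\circ\phi\;dz,\qquad
 \phi^-=\sum_{i\neq j}|a_{ij}|^2\Ad_{E_{ij}}\circ\phi .
\]
Since $A_z$ has rank $k$ and $E_{ij}$ has rank one, both maps are CP by
Proposition~\ref{prop:basic}(1). From $A_z^*A_z=\frac nkA_z$ we get
\[
 \phi^+(I)=\frac nk\int_{\T^n}A_z\,dz=\frac nk\,I,\qquad
 \phi^-(I)=\phi^+(I)-I=\frac{n-k}{k}\,I .
\]
Therefore $\|\phi\|_{cb}\leq\|\phi\|_{dec}\leq\frac{2n-k}{k}$.

\emph{Lower bound.} By Proposition~\ref{prop:basic}(2), $\iota$ is one of the
maps just considered, so it remains to show that
$\|\iota\|_{cb}\geq\frac{2n-k}{k}$. Let $\chi=\sum_{i=1}^n e_i\otimes e_i$ and
\[
 Q=\chi\chi^*=\sum_{i,j=1}^nE_{ij}\otimes E_{ij},\qquad W=\frac2k\,Q-I .
\]
For each $\omega\in\Omega_k$, the matrix $\omega_n(Q)$ is positive and has
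trace $\tr\omega(I_n)=k$. Hence $0\leq\widehat Q\leq kI$, which gives
$\|\widehat W\|\leq1$. On the other hand $Q\chi=n\chi$, so
$\iota_n(\widehat W)=W$ has the eigenvalue $\frac{2n-k}{k}$.
\end{proof}

Composing \eqref{eq:average} with $\phi$ on the other side recovers the
companion estimate \cite[Corollary~3.6]{ADMPR} for maps defined on $\M_n$.

\begin{cor}
Every unital $k$-positive map $\phi$ from $\M_n$ into an operator system
satisfies $\|\phi\|_{cb}\leq\|\phi\|_{dec}\leq\frac{2n-k}{k}$.
\end{cor}

\begin{proof}
Here we use Choi's theorem that a $k$-positive map from $\M_k$ into a
C*-algebra is CP \cite[Theorem~3.14]{Pa}. A matrix $B\in\M_n$ of rank at most
$k$ factors as $B=RS$, with $R$ of size $n\times k$ and $S$ of size
$k\times n$. The map $\phi\circ\Ad_S$ is $k$-positive on $\M_k$, so
$\phi\circ\Ad_B=(\phi\circ\Ad_S)\circ\Ad_R$ is CP. With $A=\frac nkP$ as above,
\[
 \phi=\int_{\T^n}\phi\circ\Ad_{A_z}\,dz
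 -\sum_{i\neq j}|a_{ij}|^2\,\phi\circ\Ad_{E_{ij}}
\]
is then a difference of CP maps whose values at $I$ are $\frac nkI$ and
$\frac{n-k}{k}I$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} also describes the negative part. Since
$E_{ij}^*XE_{ij}=X_{ii}E_{jj}$, the map $\phi^-$ takes values in the diagonal
matrices and depends only on the $n$ states $x\mapsto\phi(x)_{ii}$. Thus a
unital $k$-positive map into $\M_n$ becomes CP after adding a positive map of
norm $\frac{n-k}{k}$ with commutative range.
\end{remark}

\end{document}
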